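# A Feller test for Lévy processes resurrected in the positive half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppress the jumps of a real Lévy process that would take it out of $(0,\infty)$. We give a necessary and sufficient condition, bearing on the Lévy triplet, for the resulting process to reach 0 in finite time. It is an integral test of Feller's type and requires neither symmetry nor self-similarity. Its hypotheses hold whenever there are infinitely many small negative jumps and the Lévy densities near 0 belong to a Hardy field, for instance when they are built from powers, logarithms and exponentials. A companion test at infinity decides whether absorption is almost sure. When the upward tail dominates the downward one, we obtain a simpler criterion that needs no regular variation.

## 1. Introduction

Start a real Lévy process $X$ from $x>0$ and discard, one after the other, the jumps that would bring it to $(-\infty,0]$. The process $Z$ obtained in this way is said to be resurrected, or censored. It can only reach 0 continuously, either by creeping or through an accumulation of discarded jumps. Let $\zeta$ be the time at which this happens. Caballero, Chaumont and Rivero [4] asked for necessary and sufficient conditions on the characteristics of $X$ for the property

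$$(P)\qquad P_x(\zeta<\infty)=1\ \text{ for all }x>0 .$$

The construction goes back to Ikeda, Nagasawa and Watanabe [9]. The sharp results available for processes with jumps of both signs rest on a special structure. Bogdan, Burdzy and Chen [3] treated symmetric stable processes by Dirichlet forms, and Wagner [17] extended their method to symmetric processes satisfying scaling conditions. Strictly stable processes are handled by the Lamperti transformation, see Kim, Song and Vondraček [10] and [4, Section 6]. For decreasing processes, sufficient conditions for absorption appear in Du, Toniazzi and Xu [6], in [4] and in Berger, Li and Schilling [1]. In the general case, [4] gives some sufficient conditions for absorption and some for non absorption. The stable case shows where the difficulty lies. The two behaviours are separated there by a transcendental curve, so a general criterion must be sensitive to the exact constants in the Lévy measure.

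We give such a criterion. For $y>0$, let $H(y)$ be the rate at which $Z$ leaves the scale $y$, a variant of Pruitt's function [14]. Let $\eta(y)$ be the exponent $\theta$ for which the measure $x^{\theta-1}dx$, moved by the dynamics of $Z$, has no net flux across the level $y$. Both are computed from the triplet, see (2.1), (2.6) and (2.7). Our main result, Theorem 2, states that $Z$ can reach 0 if and only if

$$\int_0^1\exp\Big(\int_y^1\eta(x)\frac{dx}{x}\Big)\frac{dy}{yH(y)}<\infty ,$$

and that $(P)$ holds if and only if, in addition, the corresponding integral at infinity diverges. We assume that the negative jumps have a monotone density and that $H$ is regularly varying. In the critical case we also ask that $\eta$ have bounded variation, with one more condition in a degenerate case. Proposition 1 shows that the regularity conditions are automatic for Lévy densities in a Hardy field.

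The monotone density makes $Z$ stochastically monotone. The derivative of a hitting probability is then a measure of constant sign. Pairing it with a measure of small flux gives a positive, almost constant quantity, which plays the part of the Wronskian in Feller's theory of diffusions [7]. Two earlier ideas are involved. Our flux operator is formally minus the generator of the Siegmund dual of $Z$, see [16] and [11], although we never construct this dual. Freezing an exponent of bounded variation is the device of Levinson's asymptotic integration [13]. Related critical problems for Markov chains have been studied by Lyapunov functions since Lamperti [12], see [5] and [8].

Section 2 defines the flux and proves monotonicity, and Section 3 introduces the Wronskian. Section 4 derives criteria that use no regular variation. The integral test is proved in Section 5. Section 6 computes some new thresholds, and Section 7 says what remains open.

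## 2. The resurrected process

### 2.1. Basic definitions

Let $X$ have triplet $(\gamma,\sigma^2,\Pi)$, with truncation function $1_{\{|s|\le1\}}$. We write $\hat{\mathcal A}$ for the generator of $-X$. The strong Markov process $Z$ is constructed in [4, Section 2.1], and $P_x$ is its law when started from $x$. We assume throughout:

**(M)** $\Pi(-ds)=n(s)\,ds$ for $s>0$, where $n$ is non-increasing and not identically 0.

No condition is put on the positive jumps at this stage. Set $T_\delta=\inf\{t:Z_t\le\delta\}$ for $\delta>0$, and $T_0=\zeta$. By quasi-left-continuity of $X$, $T_\delta\uparrow\zeta$ a.s. as $\delta\downarrow0$. We say that 0 is *accessible* if $P_x(\zeta<\infty)>0$ for some $x>0$. We say that $Z$ is *recurrent* if $P_x(T_\delta<\infty)=1$ for all $x,\delta>0$, and *transient* otherwise.

The letter $\mathsf e$ stands for one of the endpoints $0,\infty$. The symbols $\lesssim$ and $\asymp$ denote inequalities up to positive constants. For $y>0$ let $N^+(y)=\Pi((y,\infty))$, $N^-(y)=\int_y^\infty n$, and

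$$
\begin{gathered}
b(y)=\gamma+\int s\,(1_{\{|s|\le y\}}-1_{\{|s|\le1\}})\,\Pi(ds),\qquad V(y)=\sigma^2+\int_{|s|\le y}s^2\,\Pi(ds),\\
H(y)=\frac{V(y)}{y^2}+\frac{|b(y)|}{y}+N^+(y).
\end{gathered}\tag{2.1}
$$

We have

$$y\,n(y)\le3H(y),\qquad H(x)\asymp H(y)\quad\text{for }x\le y\le2x. \tag{2.2}$$

The first bound follows from $V(y)\ge n(y)y^3/3$. For the second, note that $\Pi(x<|s|\le y)$ is at most $V(y)/x^2$ and also at most $N^+(x)+xn(x)$.

### 2.2. The flux and the local exponent

Let $G$ be the distribution function of a measure on $[0,\infty)$, so that $G=0$ on $(-\infty,0)$. Suppose that $G$ is smooth on $(0,\infty)$. Its *flux* across $y>0$ is

$$
\begin{aligned}
\mathcal FG(y)={}&b(y)G'(y)-\frac{\sigma^2}2G''(y)+\int_{(0,\infty)}\big[G(y)-G(y-s)-sG'(y)1_{\{s\le y\}}\big]\Pi(ds)\\
&-\int_0^\infty\big[G(y+s)-G(y\vee s)-sG'(y)1_{\{s\le y\}}\big]n(s)\,ds .
\end{aligned}\tag{2.3}
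$$

If $X$ has bounded variation and no drift, this reads

$$\mathcal FG(y)=\int_{[0,y]}N^+(y-x)\,dG(x)-\int_y^\infty\big(N^-(x-y)-N^-(x)\big)\,dG(x), \tag{2.4}$$

which is the rate of upward crossings of $y$ minus the rate of downward crossings.

For $f\in C_c^\infty(0,\infty)$, write $F_f$ for the flux of $G=\int_0^\cdot f$. It tends to 0 at both endpoints. Moreover $F_f(y)=-\hat{\mathcal A}G(y)+\int_y^\infty(G(s)-G(y))n(s)ds$, so that

$$-F_f'=\hat{\mathcal A}f+N^-f\quad\text{on }(0,\infty). \tag{2.5}$$

For $G_\theta(x)=x^\theta1_{\{x\ge0\}}$ we get $\mathcal FG_\theta(y)=y^\theta\,\Xi(y,\theta)$, where

$$\Xi(y,\theta)=\theta\frac{b(y)}y+\theta(1-\theta)\frac{\sigma^2}{2y^2}+\int_{(0,\infty)}k_+\Big(\frac sy,\theta\Big)\Pi(ds)-\int_0^\infty k_-\Big(\frac sy,\theta\Big)n(s)\,ds, \tag{2.6}$$

$$k_+(r,\theta)=\theta\int_{(1-r)_+}^1x^{\theta-1}dx-\theta r1_{\{r\le1\}},\qquad k_-(r,\theta)=\theta\int_{1\vee r}^{1+r}x^{\theta-1}dx-\theta r1_{\{r\le1\}} .$$

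This holds for $\theta>0$, the value $-\infty$ being allowed. For $\theta=0$ we have $\Xi(y,0)=N^+(y)$. The function $\theta\mapsto\Xi(y,\theta)/\theta$ is non-increasing, and strictly decreasing where it is finite. The *local exponent* is the point where it changes sign:

$$\eta(y)=\sup\{\theta\in(0,3]:\Xi(y,\theta)\ge0\},\qquad\sup\emptyset=0. \tag{2.7}$$

The cut-off at 3 only serves to keep $\eta$ finite.

### 2.3. Monotonicity

Let $u_{\delta,\lambda}(x)=E_x(e^{-\lambda T_\delta};T_\delta<\infty)$ for $x>0$. We use these functions for $\delta>0$, $\lambda\ge0$, and for $\delta=0$, $\lambda=1$.

**Lemma 1.** *The function $u=u_{\delta,\lambda}$ is non-increasing, and it is positive if $\delta>0$. Let $\varphi=-du$ be the associated measure on $(0,\infty)$. For every nonnegative $f\in C_c^\infty(0,\infty)$,*

$$\int F_f\,d\varphi+\lambda\int fu\,dx\ge0, \tag{2.8}$$

*with equality if the support of $f$ lies in $(\delta,\infty)$.*

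*Proof.* Let $\delta>0$. Choose $\varrho>0$ smaller than $\delta$ and than $\inf\operatorname{supp}f$, with $n(\varrho)>0$. Put $n_0=n\wedge n(\varrho)$ and $c_0=\int n_0<\infty$. Then $X$ is a Lévy process $X'$, whose negative jumps have size at most $\varrho$, minus an independent compound Poisson process of intensity $n_0$. Above $\varrho$, the process $Z$ therefore moves as $X'$ and is displaced at rate $c_0$ according to the kernel

$$J(x,(0,z])=\frac1{c_0}\int_{x-z}^xn_0(s)\,ds\quad(z<x),\qquad J(x,(0,x])=1 .$$

Since $n_0$ is non-increasing, $J(x,(0,z])$ is non-increasing in $x$. Run two copies of $Z$ with the same $X'$, the same Poisson clock, and the quantile coupling of $J$. They stay ordered until the lower one enters $(0,\delta]$, so $u$ is non-increasing. It is positive because, with positive probability, many downward displacements occur while $X'$ hardly moves.

For any stopping time $T$ we have $u(x)\ge E_x(e^{-\lambda T}u(Z_T))$, with equality if $T\le T_\delta$. Start $X'$ from 0 and let $S$ be its exit time from $[-r,r]$, where $r<\inf\operatorname{supp}f-\varrho$. Stop at the minimum of $S$, $t$ and the first ring of the clock. With $q=\lambda+c_0$ and $x\in\operatorname{supp}f$, this gives

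$$u(x)\ge E\Big(e^{-q(S\wedge t)}u(x+X'_{S\wedge t})+c_0\int_0^{S\wedge t}e^{-qs}Ju(x+X'_s)\,ds\Big).$$

Extend $u$ by 0 to $(-\infty,0]$ and integrate against $f(x)dx$. The function $y\mapsto\int f(x)u(x+y)dx$ is smooth with bounded derivatives. Apply Dynkin's formula to it, divide by $t$ and let $t\to0$. For $x>\varrho$,

$$c_0(Ju-u)(x)=\int_0^\infty(u(x-s)-u(x))n_0(s)\,ds+N^-(x)u(x).$$

We thus obtain $\int u\,(\hat{\mathcal A}f+N^-f)\le\lambda\int fu$. Equality holds throughout if $\operatorname{supp}f\subset(\delta,\infty)$ and $r$ is small enough. This form of the relation passes to the limit $\delta\to0$. By (2.5) and an integration by parts, it is (2.8). ∎

**Lemma 2.**

1. *If 0 is accessible, then $u_{0,1}$ is positive and $u_{0,1}(0+)=1$.*
2. *$(P)$ holds if and only if 0 is accessible and $Z$ is recurrent.*
3. *Accessibility is unchanged if the jumps of $X$ of size larger than some $r>0$ are removed. This does not use* (M).

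*Proof.* Let $u=u_{0,1}$. Since $Z_{T_\delta}\in(0,\delta]$, the Markov property gives

$$u(\delta)u_{\delta,1}(x)\le u(x)\le u(0+)u_{\delta,1}(x).$$

The first inequality gives positivity, and the second gives $u(0+)=1$ on letting $\delta\to0$. If moreover $Z$ is recurrent, then $P_x(\zeta<\infty)\ge u(\delta)\to1$. The converse in 2 is clear.

For 3, the two resurrected processes coincide until the first large jump, which occurs at an exponential time independent of the truncated process. So accessibility for the truncated process implies it for $Z$. Conversely, on $\{\zeta<\infty\}$ there is a rational $t<\zeta$ such that $(t,\zeta)$ contains no large jump, and we apply the Markov property at $t$. ∎

## 3. A Wronskian identity

A *weight at $\mathsf e$* is a distribution function $G$ as in Section 2.2, positive on $(0,\infty)$, whose derivative $g$ satisfies $xg(x)+x^2|g'(x)|\lesssim G(x)$ for all $x>0$, and such that

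$$y\int_y^\infty\frac{G(s)}s\,n(s)\,ds\lesssim G(y)H(y)\qquad\text{for }y\text{ near }\mathsf e. \tag{3.1}$$

In particular $G(2x)\asymp G(x)$. An atom $G(0)>0$ is allowed. The weight is *regular* if also $xg(x)\gtrsim G(x)$, which forces $G(0)=0$. We set

$$J_0(G)=\int_0^1\frac{dy}{yG(y)H(y)},\qquad J_\infty(G)=\int_1^\infty\frac{dy}{yG(y)H(y)} .$$

Fix a smooth function $\chi$, equal to 0 on $[0,1]$ and to 1 on $[8,\infty)$, with $\chi'>0$ on $(1,8)$. Put $\chi_z=\chi(\cdot/z)$. By (2.3), the flux of the measure $\chi_z\,dG$ is

$$\chi_z\,\mathcal FG-C_z, \tag{3.2}$$

where

$$
\begin{aligned}
C_z(y)=\frac{\sigma^2}2g(y)\chi_z'(y)&+\int_{(0,\infty)}\Pi(ds)\int_{(y-s,y]}(\chi_z(y)-\chi_z(x))\,dG(x)\\
&+\int_0^\infty n(s)\,ds\int_{y\vee s}^{y+s}(\chi_z(x)-\chi_z(y))\,dG(x).
\end{aligned}
$$

All three terms are nonnegative. With $u=u_{\delta,\lambda}$, $\varphi=-du$ and $u(0)=u(0+)$, define the *Wronskian*

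$$W(z)=\int C_z\,d\varphi+\lambda\int_{[0,\infty)}(1-\chi_z)\,u\,dG\ \ge0 .$$

Apply (2.8) to $f=(\chi_z-\chi_{z'})g$ and use (3.2). For $z<z'$ we obtain

$$W(z)\le W(z')+\int(\chi_z-\chi_{z'})\,\mathcal FG\,d\varphi,\qquad\text{with equality if }z>\delta. \tag{3.3}$$

The next two lemmas compare $W(z)$ with $G(z)H(z)$ times the mass of $\varphi$ at scale $z$. No constant depends on $z$, $\delta$ or $\lambda$. Put $m(z)=z^{-1}\int_{(0,z]}y\,\varphi(dy)$, and note that $\sum_{k\in\mathbb Z}m(2^k)\le2$.

**Lemma 3.** *Let $G$ be a weight at $\mathsf e$ and let $z$ be near $\mathsf e$. Then*

$$C_z(y)\lesssim G(z)H(z)\frac yz\quad(y\le32z),\qquad C_z(y)\le G(8z)N^+(y-8z)\quad(y>32z). \tag{3.4}$$

*If moreover $z>\delta$ and $\lambda u(0)\le2\lambda u(16z)$, then*

$$W(z)\lesssim G(z)H(z)\,m(32z). \tag{3.5}$$

*Proof.* For $y\le z/2$, only the last term of $C_z(y)$ is present. It is at most $\int_{z/2}^\infty(G(s+y)-G(s))n(s)ds$, and (3.1) applies.

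For $z/2<y\le32z$, the Gaussian term and the jumps of size at most $y/2$ contribute $\lesssim G(z)V(y)/z^2$. The larger positive jumps contribute at most $G(y)N^+(y/2)$, and the larger negative jumps are controlled by (3.1). We conclude with (2.2).

For $y>32z$, only the second term is present, and it requires $y-s<8z$. This proves (3.4).

Now let $f$ be a probability density on $[8z,16z]$, obtained by scaling a fixed smooth one. For $y\le4z$ we have $|F_f(y)|\lesssim y\,n(4z)$. For $4z<y\le32z$, Taylor's formula in (2.3) gives $|F_f(y)|\lesssim H(z)$. Hence $|F_f(y)|\lesssim H(z)y/z$ for all $y\le32z$. For $y>32z$ we have $F_f(y)\ge N^+(y-8z)$. The equality in (2.8) therefore yields

$$\int_{y>32z}N^+(y-8z)\,\varphi(dy)+\lambda u(16z)\lesssim H(z)\,m(32z).$$

The last term of $W(z)$ is at most $\lambda u(0)G(8z)$. Together with (3.4), this gives (3.5). ∎

**Lemma 4.** *Let $G$ be a regular weight. For $y\in[2z,4z]$ we have $C_z(y)>0$ and*

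$$G(y)H(y)\lesssim C_z(y)+|\mathcal FG(y)|. \tag{3.6}$$

*Proof.* For such $y$ we have $\chi_z'(y)\gtrsim1/y$, and $|\chi_z(x)-\chi_z(y)|\gtrsim1\wedge(|x-y|/y)$ for all $x\ge0$. Also $g(x)\asymp G(x)/x$.

Consider the inner integrals in $C_z(y)$. A positive jump of size $s$ contributes $\gtrsim G(y)(1\wedge s/y)^2$. A negative jump of size $s\le y$ contributes $\gtrsim G(y)(s/y)^2$. A negative jump of size $s>y$ contributes $\gtrsim G(s+y)-G(s)$, as one sees by keeping only $x\ge s+y/2$. Thus

$$C_z(y)\gtrsim G(y)\Big(\frac{V(y)}{y^2}+N^+(y)\Big)+\int_y^\infty(G(s+y)-G(s))\,n(s)\,ds>0 .$$

By Taylor's formula, the middle expression also dominates $|\mathcal FG(y)-b(y)g(y)|$ up to a constant. Hence $G(y)|b(y)|/y\lesssim C_z(y)+|\mathcal FG(y)|$, and (3.6) follows. ∎

## 4. Criteria for absorption and for non absorption

Call a nonnegative function $\varepsilon$ *summable at $\mathsf e$* if $\sum_k\sup_{[2^k,2^{k+1}]}\varepsilon<\infty$, the sum being over the dyadic intervals near $\mathsf e$.

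**Theorem 1.** *Assume* (M), *and let $G$ be a regular weight at $\mathsf e$. The conditions on $\mathcal FG$ below are required only near $\mathsf e$, and $c$ is any positive constant.*

*(a) Let $\mathsf e=0$. If $\mathcal FG\le0$ and $J_0(G)<\infty$, or if $\mathcal FG\le-c$, then 0 is accessible. If $\mathcal FG\ge0$ and $J_0(G)=\infty$, then it is not.*

*(b) Let $\mathsf e=\infty$. If $\mathcal FG\ge0$ and $J_\infty(G)<\infty$, or if $\mathcal FG\ge c$, then $Z$ is transient. If $\mathcal FG\le0$ and $J_\infty(G)=\infty$, then $Z$ is recurrent.*

*(c) Suppose that $|\mathcal FG|/(GH)$ is summable at $\mathsf e$. If $\mathsf e=0$, then 0 is accessible if and only if $J_0(G)<\infty$. If $\mathsf e=\infty$, then $Z$ is transient if and only if $J_\infty(G)<\infty$.*

*Proof.* (a) Suppose that $\mathcal FG\le0$ near 0. Fix a small $z_0$ and take $u=u_{\delta,1}$ with $\delta>0$. By (3.3),

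$$W(z)\le W(z_0)\quad(z\le z_0),\qquad\int_{(0,z_0]}|\mathcal FG|\,d\varphi\le W(z_0).$$

Then (3.6) gives $G(z)H(z)\varphi([2z,4z])\lesssim W(z_0)$ for $z\le z_0/4$. If $J_0(G)<\infty$, summing over dyadic scales gives

$$\varphi((0,z_0])\lesssim W(z_0),$$

uniformly in $\delta$. If $\mathcal FG\le-c$, this bound is immediate.

Suppose that 0 is not accessible. As $\delta\to0$, $u\to0$ pointwise, so $\varphi$ converges weakly to the unit mass at 0. The left-hand side then tends to 1. By (3.4) and $G(0)=0$, the right-hand side tends to 0, a contradiction.

Suppose next that $\mathcal FG\ge0$ near 0 and that 0 is accessible. Take $u=u_{0,1}$. By Lemma 2 and the equality in (3.3), $W(z)\ge W(z_0)>0$ for $z\le z_0$. Since $u(0+)=1$, (3.5) applies for small $z$. It gives $1/(G(z)H(z))\lesssim m(32z)$, and hence $J_0(G)<\infty$.

(b) Suppose that $\mathcal FG\ge0$ near $\infty$. Fix a large $z_0$ and take $u=u_{\delta,\lambda}$ with $0<\delta<z_0$ and $\lambda>0$. The equality in (3.3) gives $W(z)\le W(z_0)$ for $z\ge z_0$, and $\int_{[8z_0,\infty)}\mathcal FG\,d\varphi\le W(z_0)$. As in (a), either hypothesis implies

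$$\varphi([8z_0,\infty))\lesssim W(z_0),$$

uniformly in $\lambda$. Since $Z\ge X$ before absorption, $u(\infty)=0$ and $\varphi$ has mass 1. If $Z$ were recurrent, $u$ would tend to 1 as $\lambda\to0$, and this mass would escape to infinity. The left-hand side would tend to 1 and, by (3.4), the right-hand side to 0.

Suppose next that $\mathcal FG\le0$ near $\infty$ and that $Z$ is transient. Choose $\delta>0$ such that $u=u_{\delta,0}$ satisfies $u(\infty)<1$. For large $t$,

$$u(x)\ge P_x(T_\delta\le t)+u(\infty)P_x(T_\delta>t)>u(\infty),$$

so $\varphi$ has unbounded support. By Lemma 4, $W(z_0)>0$ for some arbitrarily large $z_0$. Then $W(z)\ge W(z_0)$ for $z\ge z_0$ by (3.3), and (3.5) gives $J_\infty(G)<\infty$.

(c) Let $z_k=2^k$, and let $\varepsilon_k$ be the supremum of $|\mathcal FG|/(GH)$ on $[2z_k,4z_k]$. Since $\varepsilon_k\to0$, (3.6) provides a constant $K$ such that $GH\le KC_{z_k}$ on this interval, for $z_k$ near $\mathsf e$. Put

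$$w^\pm=1\pm2K\sum_k\varepsilon_k\chi_{z_k},$$

summing over $z_k$ so close to $\mathsf e$ that $1/2\le w^\pm\le3/2$. The measures $w^\pm dG$ define regular weights $G^\pm\asymp G$. By (3.2),

$$\mathcal FG^\pm=w^\pm\mathcal FG\mp2K\sum_k\varepsilon_kC_{z_k}.$$

Hence $\mathcal FG^+\le0\le\mathcal FG^-$ near $\mathsf e$, and (a) and (b) apply. ∎

Lebesgue measure already settles the case where the upward tail dominates. Set

$$A(y)=b(y)+y\big(N^+(y)-N^-(y)\big),\qquad U(y)=V(y)+y^2\big(N^+(y)+N^-(y)\big).$$

The function $A$ is absolutely continuous, with $A'=N^+-N^-$.

**Corollary 1.** *Assume* (M). *If $N^+\ge N^-$ near 0, then*

$$0\text{ is accessible}\iff A(0+)<0\ \text{ or }\ \int_0^1\frac{dy}{U(y)}<\infty .$$

*If $N^+\ge N^-$ near $\infty$, then $Z$ is transient if and only if $A(\infty)>0$ or $\int_1^\infty dy/U(y)<\infty$.*

*Proof.* The function $G(x)=x_+$ is a regular weight, because $N^-\le N^+\le H$. We have $\mathcal FG=A$ and $y^2H\asymp U+y|A|$.

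If $A(0+)<0$, apply Theorem 1(a). Otherwise $A$ is nonnegative and bounded near 0. If $\int_0dy/U<\infty$, then $J_0(G)<\infty$ and $|\mathcal FG|/(GH)\lesssim y/U(y)$ is summable, so (c) gives accessibility. If this integral diverges, then $J_0(G)\gtrsim\sum_{k<0}\min(1,2^k/U(2^k))=\infty$, and (a) excludes it. The argument at $\infty$ is the same with the sign of $A$ reversed. ∎

## 5. The integral test

In all that concerns the endpoint 0, *we first remove the jumps of $X$ of size larger than 1*, and we compute $H$ and $\eta$ for the truncated process. Lemma 2 allows this. At $\infty$ we use $X$ itself. Define

$$I_0=\int_0^1\exp\Big(\int_y^1\eta(x)\frac{dx}x\Big)\frac{dy}{yH(y)},\qquad I_\infty=\int_1^\infty\exp\Big(-\int_1^y\eta(x)\frac{dx}x\Big)\frac{dy}{yH(y)} .$$

We say that $(R_{\mathsf e})$ holds if the following three conditions do.

* **(R1)** $H$ is regularly varying at $\mathsf e$ with index $-a$, where $a\ge0$ if $\mathsf e=0$ and $a>0$ if $\mathsf e=\infty$.
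* **(R2)** Either $a\notin[\liminf_{\mathsf e}\eta,\limsup_{\mathsf e}\eta]$, or $\eta$ has bounded variation near $\mathsf e$.
* **(R3)** If $\mathsf e=0$ and $a=\eta(0+)=0$, then on some interval $(0,y_0)$ the measure $\Pi$ has a density $n^+$ with $2sn^+(s)\le N^+(s)$.

Necessarily $a\le2$, because $y^2H(y)$ is bounded near 0 and bounded below near $\infty$. The case $a=0$ requires a preliminary fact.

**Lemma 5.** *Suppose that $H$ is slowly varying at 0. Then $X$ has bounded variation and no drift, and $\int_{|s|\le y}|s|\,\Pi(ds)\lesssim yH(y)$. If moreover $N^+=o(H)$, then $\int_{(0,y]}s\,\Pi(ds)=o(yH(y))$ and $yn(y)\asymp H(y)$ near 0.*

*Proof.* We have $\sigma^2\le y^2H(y)\to0$ and $|b(y)|\le yH(y)\to0$. The integral bound follows by summing $\int_{y/2<|s|\le y}|s|\,\Pi(ds)\le2yH(y)$ over dyadic scales.

If $N^+=o(H)$, then $\int_{(0,y]}s\,\Pi(ds)\le\int_0^yN^+=o(yH(y))$ by Karamata's theorem. So $\mu(y)=\int_0^ysn(s)ds$ satisfies $\mu(y)\asymp yH(y)$. For a large fixed $M$ it follows that

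$$yH(y)\lesssim\mu(My)-\mu(y)\le M^2y^2n(y).$$

The reverse bound is (2.2). ∎

**Theorem 2.** *Assume* (M).

1. *Under $(R_0)$, the point 0 is accessible if and only if $I_0<\infty$.*
2. *Under $(R_\infty)$, the process $Z$ is recurrent if and only if $I_\infty=\infty$.*

*When both conditions hold, $(P)$ is equivalent to: $I_0<\infty$ and $I_\infty=\infty$.*

*Proof.* The last assertion follows from the first two and Lemma 2. By (2.2) and Potter's bounds [2, Theorem 1.5.6], for each $c>0$ and $y$ near $\mathsf e$,

$$s\,n(s)\lesssim H(y)(s/y)^{-a+c},\qquad s\ge y. \tag{5.1}$$

For $\mathsf e=0$ this uses that $n$ vanishes beyond 1. It follows that (3.1) holds whenever $G(s)/G(y)\lesssim(s/y)^\theta$ for $s\ge y$, with some $\theta<a+1$. It also follows that $\Xi(y,\cdot)$ is finite and continuous on $(0,a+1)$.

*Step 1: the non-critical cases.* Suppose that $\liminf\eta>a$, and choose $\theta\in(a,a+1)$ below this lower limit. Then $G_\theta$ is a regular weight with $\mathcal FG_\theta\ge0$ near $\mathsf e$. If $\mathsf e=0$, both $J_0(G_\theta)$ and $I_0$ are infinite. If $\mathsf e=\infty$, both $J_\infty(G_\theta)$ and $I_\infty$ are finite. Theorem 1 gives the result.

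If $\limsup\eta<a$, choose $\theta\in(\limsup\eta,a)$. Then $\mathcal FG_\theta\le0$ near $\mathsf e$, the integrals behave in the opposite way, and Theorem 1 applies again.

From now on, $\eta$ has bounded variation near $\mathsf e$ and tends to $a$.

*Step 2: a weight with summable flux.* For $y$ near $\mathsf e$ we have $\Xi(y,\eta(y))=0$. If $\eta(y)>0$, this follows from continuity in $\theta$. If $\eta(y)=0$, then (R3) applies, $\Pi$ has no atom at $y$, and $0\le\Xi(y,0)=\Xi(y,0+)\le0$.

Let $c=(a\wedge1)/10$ if $a>0$, and $c=1/10$ if $a=0$. Take a neighbourhood of $\mathsf e$ on which $|\eta-a|\le c$. Replace $\eta$ outside it by a constant in the same range, and put $\tilde\eta(t)=\eta(e^t)$. There is a finite measure $\nu$ on $\mathbb R$ with $|\tilde\eta(t)-\tilde\eta(t')|\le\nu([t,t'])$ for $t\le t'$. Let $\vartheta$ be the convolution of $\tilde\eta$ with a smooth probability density supported in $[-1,1]$. Set

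$$G(y)=\exp\int_0^{\log y}\vartheta(t)\,dt,\qquad\varepsilon(y)=\int e^{-c|t-\log y|}\,\nu(dt).$$

Then $G$ is a weight at $\mathsf e$, and it is regular if $a>0$. Since $\int|\vartheta-\tilde\eta|<\infty$, the integrals $J_{\mathsf e}(G)$ and $I_{\mathsf e}$ converge together. The function $\varepsilon$ is summable. We claim that

$$|\mathcal FG|\lesssim\varepsilon\,GH\quad\text{near }\mathsf e. \tag{5.2}$$

Fix $y$, and put $\theta=\eta(y)$ and $R=G-G(y)y^{-\theta}G_\theta$. Then $R(y)=0$ and $\mathcal FG(y)=\mathcal FR(y)$. For $x=ye^v$,

$$|\vartheta(\log x)-\theta|+|\vartheta'(\log x)|\lesssim\varepsilon(y)e^{c|v|}.$$

Write $G(x)=G(y)(x/y)^\theta e^D$, where $D$ is the integral of $\vartheta-\theta$ from $\log y$ to $\log x$. Then $|D|\le2c|v|$ and $|D|\lesssim\varepsilon(y)e^{2c|v|}$. Using $|e^D-1|\le|D|e^{|D|}$, we get

$$|R(x)|+x|R'(x)|+x^2|R''(x)|\lesssim\varepsilon(y)G(y)\,(x/y)^a\,e^{5c|v|}. \tag{5.3}$$

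Insert this in (2.3), and measure each term in units of $\varepsilon(y)G(y)$.

* The drift, the Gaussian term, the positive jumps of size at most $y/2$ and the negative jumps of size at most $y$ contribute $\lesssim H(y)$, by Taylor's formula.
* For negative jumps of size $s>y$, the difference $|R(y+s)-R(s)|$ is $\lesssim(s/y)^{a+5c-1}$. By (5.1) they contribute $\lesssim H(y)\int_1^\infty r^{6c-2}dr\lesssim H(y)$.
* Positive jumps of size $s>y/2$ contribute $\lesssim N^+(y/2)\lesssim H(y)$. If $a>0$, this is because $a>5c$, so that $R$ is $\lesssim1$ on $[0,y]$. If $a=0$, it is because (R3) gives $\int_{y/2}^y(1-s/y)^{-5c}n^+(s)ds\lesssim N^+(y/2)$.

This proves (5.2). When $a>0$, Theorem 1(c) ends the proof.

*Step 3: the case $\mathsf e=0$, $a=0$.* The weight need not be regular now, and we need a substitute for Lemma 4. By Lemma 5, (2.4) is valid. Together with (5.1) it gives $\Xi(y,\theta)\ge N^+(y)-K\theta H(y)$ for $0<\theta\le1/2$, with a constant $K$. Since $\eta(y)\to0$, we conclude that $N^+=o(H)$. Hence $yn(y)\asymp H(y)$.

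Take $u=u_{\delta,1}$ with $\delta\ge0$. For small $z$, let $f\lesssim1/z$ be a smooth probability density on $[16z,32z]$. By (2.4),

$$F_f(y)\le-y\,n(32z)\qquad(y\le16z).$$

By (R3), $N^+(w)\le(y/w)^{1/2}N^+(y)$ for $w\le y<y_0$. Therefore

$$F_f(y)\le\int_0^yf(x)N^+(y-x)\,dx\lesssim N^+(y)+1\qquad(y>16z).$$

Since $\varphi((16z,\infty))\le u(16z)$, inequality (2.8) gives

$$H(z)\,\varphi([z,16z])\lesssim\int_{y>16z}N^+d\varphi+u(16z).$$

Now $C_{2z}(y)\ge G(z)N^+(y)$ for $y>16z$, and the last term of $W(2z)$ is at least $G(z)u(16z)$. We obtain

$$G(z)H(z)\,\varphi([z,16z])\lesssim W(2z). \tag{5.4}$$

The function $\chi_z-\chi_{2z}$ is supported in $[z,16z]$. Let $\varepsilon^*(z)=\sup_{[z,16z]}\varepsilon$. By (3.3), (5.2) and (5.4), there is a constant $K'$ such that

$$W(z)\le(1+K'\varepsilon^*(z))\,W(2z),\qquad\text{and}\qquad W(z)\ge(1-K'\varepsilon^*(z))\,W(2z)\ \text{ if }\delta=0 .$$

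Moreover $\sum_{k<0}\varepsilon^*(2^k)<\infty$. Let $z_0$ be a small power of 2.

If 0 is accessible, take $\delta=0$. Then $W(2^k)\gtrsim W(z_0)>0$ for $2^k\le z_0$, and (3.5) gives $J_0(G)<\infty$.

Conversely, suppose that $J_0(G)<\infty$, and take $\delta>0$. Then $W(2^k)\lesssim W(z_0)$ for $2^k\le z_0$, and (5.4) gives

$$\varphi((0,z_0])\lesssim W(z_0)\int_0^{z_0}\frac{dy}{yG(y)H(y)},$$

uniformly in $\delta$ and $z_0$. If 0 were not accessible, then as $\delta\to0$ the left-hand side would tend to 1 and $W(z_0)$ would tend to $G(0)$. This is impossible when $z_0$ is small enough. ∎

We now check the hypotheses for explicit Lévy measures. A *Hardy field* at $\mathsf e$ is a field of germs at $\mathsf e$ of real functions that is closed under differentiation. Its elements are monotone near $\mathsf e$. Every Hardy field can be enlarged so as to contain the constants, the identity and the primitives of its elements [15]. The functions obtained from the identity by arithmetic operations, $\exp$ and $\log$ form such a field.

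**Proposition 1.** *Assume* (M). *Suppose that near $\mathsf e$ the positive jumps have a density $n^+$, and that $n^+$ and $n$ belong to a common Hardy field at $\mathsf e$. If $\mathsf e=0$, suppose that $X$ is not compound Poisson. If $\mathsf e=\infty$, suppose that $E|X_1|^p<\infty$ for some $p>0$. Then $(R_{\mathsf e})$ holds.*

*Proof.* After enlarging the field, it contains $H$ and the functions

$$\beta_H=-\frac{yH'}H,\quad p_+=\frac{yn^+}H,\quad p_-=\frac{yn}H,\quad\frac V{y^2H},\quad\frac b{yH},\quad\frac{N^+}H .$$

Each of these has a limit at $\mathsf e$. The limits are finite, by (2.2) and because $\Pi(y<|s|\le2y)\lesssim H(y)$. So they all have bounded variation on a neighbourhood $E$ of $\mathsf e$, and $H$ is regularly varying with some index $-a$. At 0, $a<0$ would force $X$ to be compound Poisson. At $\infty$, the moment condition gives $a>0$. This is (R1).

Let $Q=\Xi/H$ and $0\le\theta\le a+1/2$. Separating the quadratic terms of $k_\pm$, we have

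$$Q(y,\theta)=\theta\frac b{yH}+\frac{\theta(1-\theta)}2\frac V{y^2H}+\frac{N^+}H+\frac1{H}\sum_\pm\int_{(0,\infty)}\kappa_\pm\Big(\frac sy,\theta\Big)\Pi(\pm ds).$$

Here $\kappa_+$ vanishes for $r>1$, and $|\kappa_\pm(r,\theta)|\lesssim r^3\wedge r^{a-1/2}$. The derivatives $\partial_\theta\kappa_\pm$ obey the same bounds up to logarithmic factors at $r=0,1,\infty$.

Jumps with size outside $E$ contribute to the last sum a term that is $O(y^{1/4})$ if $\mathsf e=0$, and $O(y^{-1/2})$ if $\mathsf e=\infty$. Its derivatives in $\log y$ and in $\theta$ obey the same bound. The other jumps contribute

$$\int\kappa_\pm(r,\theta)\,w_\pm(y,r)\frac{dr}r,\qquad w_\pm(y,r)=p_\pm(ry)\frac{H(ry)}{H(y)}1_{\{ry\in E\}} .$$

As $y\to\mathsf e$, $w_\pm(y,r)\to p_\pm(\mathsf e)r^{-a}$. Also $\int|\beta_H(ry)-\beta_H(y)|\,dy/y\lesssim|\log r|$, the integral being over $y,ry\in E$. By Potter's bounds, the supremum and the total variation of $w_\pm(\cdot,r)$ on $E$ are therefore

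$$\lesssim(1+|\log r|)\,r^{-a}(r\vee r^{-1})^{1/10}.$$

This is integrable against $(r^3\wedge r^{a-1/2})\,dr/r$. Consequently $Q(y,\cdot)$ converges in $C^1[0,a+1/2]$ to a limit $Q_*$. Moreover there is a finite measure $\nu$ such that, near $\mathsf e$,

$$\sup_\theta|Q(y,\theta)-Q(y',\theta)|\le\nu([y,y']). \tag{5.5}$$

If $Q_*(a)\ne0$, the first alternative in (R2) holds. Suppose that $Q_*(a)=0$. We show that $Q_*'(a)<0$.

If $a>0$, (2.6) gives $-\partial_\theta(\Xi/\theta)\gtrsim V/y^2+N^+$ at $\theta=a$. The right-hand side is not $o(H)$, for otherwise $p_\pm(\mathsf e)=0$ and $Q_*(\theta)=\pm\theta$, which does not vanish at $a$. So $Q_*'(a)<0$.

If $a=0$, then $N^+=o(H)$. Lemma 5 and (2.4) give $p_-(0)>0$ and

$$Q_*(\theta)=-p_-(0)\int_0^\infty\big((1+r)^\theta-(1\vee r)^\theta\big)\frac{dr}r,\qquad Q_*'(0)=-\frac{\pi^2}6p_-(0)<0 .$$

In both cases $\eta(y)$ is the unique zero of $Q(y,\cdot)$ near $a$; when $a=0$, recall that $Q(y,0)\ge0$. By (5.5), $|\eta(y)-\eta(y')|\lesssim\nu([y,y'])$. This is (R2).

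Finally, let $a=0$ and $N^+\not\equiv0$. The ratio $sn^+/N^+$ has a limit at 0. This limit is 0, since otherwise $N^+\le H$ would grow at least like a negative power of $s$. This gives (R3). ∎

**Corollary 2.** *Suppose that $X$ satisfies* (M), *is not compound Poisson, has a finite moment of some positive order, and has Lévy densities in a Hardy field at 0 and in one at $\infty$. Then $(P)$ holds if and only if $I_0<\infty$ and $I_\infty=\infty$.*

**Remark.** For accessibility, only the Hardy field assumption at 0 is needed. If $n$ is not integrable at 0, it is non-increasing on some interval $(0,r)$, and by Lemma 2 we may cut the jumps at $r\wedge1$. If $n$ is integrable at 0, resurrections cannot accumulate, so 0 is accessible exactly when $X$ creeps downward.

## 6. Near the stable case

In this section $\sigma=0$ and $t=\log(1/y)$. Processes of bounded variation are taken without drift.

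Let $\alpha\in(0,2)\setminus\{1\}$, $c_+\ge0$, $c_->0$ and $\beta\in\mathbb R$. Suppose that near 0,

$$n^+(y)=c_+y^{-1-\alpha}t^\beta,\qquad n(y)=c_-y^{-1-\alpha}t^\beta .$$

For the strictly stable process with constants $c_\pm$, formula (2.6) gives $\Xi(y,\theta)=y^{-\alpha}\mathcal E(\alpha,\theta)$, where

$$\mathcal E(\alpha,\theta)=c_+\frac{\Gamma(1+\theta)\Gamma(1-\alpha)}{\alpha\,\Gamma(1+\theta-\alpha)}-c_-\Big(\frac{\Gamma(-\alpha)\Gamma(\alpha-\theta)}{\Gamma(-\theta)}-\frac\theta{\alpha(\alpha-\theta)}\Big).$$

The singularity at $\theta=\alpha$ is removable. With $\psi$ the digamma function and $\bar\rho$ the probability that the stable process is negative,

$$\mathcal E(\alpha,\alpha)=\frac{c_+\pi}{\sin\pi\alpha}-c_-\big(\psi(1)-\psi(1-\alpha)\big)=c_-\big(\pi\cot(\pi\alpha\bar\rho)+\psi(\alpha)-\psi(1)\big).$$

By Theorem 2, whatever $\beta$, the point 0 is accessible if this number is negative, and it is not if this number is positive. For stable processes this is the criterion of [4, Section 6], whose arXiv version omits the factor $\pi$ before the cotangent.

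On the critical curve $\mathcal E(\alpha,\alpha)=0$, the logarithm decides. For $|\log r|\le t/2$,

$$\Big(\log\frac1{ry}\Big)^\beta=t^\beta r^{-\beta/t}\big(1+O(t^{-2}\log^2r)\big),$$

and the other values of $r$ contribute to (2.6) a relative error that is exponentially small in $t$. So, up to $O(t^{-2})$, $\eta(y)$ is the zero of $\mathcal E(\alpha+\beta/t,\cdot)$ near $\alpha$. Since $H\asymp y^{-\alpha}t^\beta$, the test reads

$$0\text{ is accessible}\iff\beta\Big(1+\frac{\partial_\alpha\mathcal E}{\partial_\theta\mathcal E}(\alpha,\alpha)\Big)>1 .$$

For example, when $\alpha=1/2$ the critical ratio is $c_+/c_-=2\log2/\pi$. There $\partial_\theta\mathcal E=-c_-(2\log^22+\pi^2/6)$ and $\partial_\alpha\mathcal E+\partial_\theta\mathcal E=-c_-\pi^2/2$. Hence 0 is accessible if and only if

$$\beta>\frac13+\Big(\frac{2\log2}\pi\Big)^2 .$$

The test also covers index 0, where there is no stable limit. Take $n(y)=t^p/y$ and $n^+(y)=c\,t^{p-2}/y$ near 0, with $p>1$ and $c>0$. Then

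$$H\asymp t^p,\qquad\eta(y)=\frac{6c}{\pi^2(p-1)\,t}+O(t^{-2}+t^{-p}).$$

So 0 is accessible if and only if $c<\pi^2(p-1)^2/6$.

## 7. Open questions and perspectives

We have not obtained a criterion for every Lévy process, and two restrictions remain. The first is (M). Without it, hitting probabilities need not be monotone, and the Wronskian loses its sign.

The second is regularity. Theorem 1 and Corollary 1 need no regular variation, but the explicit test does, and in the critical case it uses the bounded variation of $\eta$. For a critical process whose Lévy measure oscillates periodically on the logarithmic scale, we do not expect the frozen exponent to give the right answer. Theorem 1(c) then reduces the problem to finding one regular weight with summable flux.

Finally, [4] also asks for the recurrent extensions of $Z$ when 0 is accessible. The weight built in the proof of Theorem 2 is a natural first approximation to the invariant measure of an extension that leaves 0 continuously.
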